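\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{ethm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\sL}{\mathsf L}
\newcommand{\n}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\ol}{\overline}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title{Simultaneous extreme values of Bondarenko--Seip size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show unconditionally that any finite number of distinct $GL(1)$ and $GL(2)$ $L$-functions, after a common Dirichlet twist, simultaneously take prescribed values of Bondarenko--Seip size on the critical line. The conductor of the twist can be an arbitrarily small power of the height. The proof computes second moments against a long resonator by means of effective equidistribution of unipotent flows.
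\end{abstract}
\maketitle

\section{Introduction}
Large values of $L$-functions are known in two sizes. Soundararajan's resonance method \cite{So} applies to many families and, in terms of the conductor $C$, gives values as large as
\begin{equation}\label{small}
\exp\Big(c\sqrt{\frac{\log C}{\log_2C}}\Big),
\end{equation}
where $\log_k$ is the iterated logarithm. For the zeta function up to height $T$, Bondarenko--Seip \cite{BS} reached
\begin{equation}\label{large}
\exp\big(c\,\B(T)\big),\qquad \B(x)=\sqrt{\frac{\log x\log_3x}{\log_2x}}.
\end{equation}
Like Aistleitner \cite{Ai}, they use a \emph{long} resonator, which has few terms but is supported on very large integers. The off-diagonal terms are not estimated but discarded by positivity. The extensions to $L(1/2,\chi)$ \cite{dlBT} and to Dedekind zeta functions \cite{BDHHS} also rest on positivity. See \cite{DYZ} for recent work on a single Dirichlet $L$-function of growing modulus.

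Heap--Li \cite{HL} proved that two $L$-functions of degree at most two reach the size \eqref{small} at a common point, and that under GRH any number of them do. Sourmelidis \cite{Sou} has since removed GRH in degree at most two. Heap and Li asked whether simultaneous values can have the size \eqref{large}. They identified two difficulties: the coefficients have signs, and one has no upper bound for the second moment against a long resonator. We overcome both, at the price of a common twist.

\begin{thm}\label{t1}
Let $\pi_1,\dots,\pi_m$ be distinct, each being a primitive Dirichlet character or a cuspidal newform (holomorphic, or Maa\ss\ of weight zero). Fix $K>0$ and put $T=Q^K$. There is $c>0$ such that the following holds for every fixed $v\in\mathbb R^m$ with $|v|\le c$, as $Q\to\infty$. For almost all primes $q\in(Q,2Q]$ there are a non-principal character $\chi\bmod q$ and $t\in[T,2T]$ with
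\begin{equation}\label{main}
\log|L(\tfrac12+it,\pi_j\otimes\chi)|=(v_j+o(1))\,\B(Q)\qquad(1\le j\le m).
\end{equation}
\end{thm}

\begin{rem}
With $K=1/\epsilon$ we obtain characters $\chi$ of conductor at most $2T^\epsilon$ for which
\[
\max_{t\in[T,2T]}\ \min_{j}|L(\tfrac12+it,\pi_j\otimes\chi)|\ge\exp\big(c'\B(T)\big).
\]
With $K$ small we obtain a result in the $q$-aspect with $t\le q^\epsilon$. The $v_j$ may have either sign, so the $L$-functions can be made large, small or of intermediate size independently of each other. We do not remove the twist. For fixed $L$-functions the question of Heap and Li remains open.
\end{rem}

For Dirichlet $L$-functions we can work at or near the central point.

\begin{thm}\label{t2}
Suppose that the $\pi_j=\psi_j$ are distinct primitive Dirichlet characters.
\begin{enumerate}
\item[(i)] Theorem \ref{t1} holds with $c=1/40$ and with $|t|\le2(\log Q)^{-1/4}$ in place of $t\in[T,2T]$.
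\item[(ii)] For almost all primes $q\in(Q,2Q]$ there is a non-principal $\chi\bmod q$ with
\[
\min\big(|L(\tfrac12,\psi_1\chi)|,|L(\tfrac12,\psi_2\chi)|\big)\ge\exp\big((\tfrac1{50}+o(1))\B(Q)\big).
\]
\end{enumerate}
\end{thm}

In higher degree our result is conditional.

\begin{thm}\label{t3}
Let $\pi_1,\dots,\pi_m$ be pairwise non-isomorphic unitary cuspidal representations of $GL(d_j)$ over $\mathbb Q$. Assume the generalised Ramanujan conjecture for them and GRH for their Dirichlet twists. Then the conclusion of Theorem \ref{t2}(i) holds.
\end{thm}

Let us outline the proof of Theorem \ref{t1}. Two integers in a long resonator might have logarithms within $1/T$ of each other. We cannot exclude this, and it is the reason for the twist. Their difference has few large prime factors, so they are incongruent modulo most primes $q$. This allows a resonator with signs.

The same observation would handle the second moment if the $L$-function were a Dirichlet polynomial of length $TQ^{1-\epsilon}$. In degree two the length is $TQ$, and we need a power saving in sums $\sum\lambda(n_1)\ol{\lambda(n_2)}$ in which $n_1/n_2$ is tied to a rational number of very large height. Such a sum is an average over two horocycles traversed at different speeds. This equidistribution problem was studied by Blomer--Michel \cite{BM} and related to Ratner's theorem by Burrin \cite{Bu}; see also \cite{FKR}. We obtain the power saving from the effective Ratner theorem of Lindenstrauss--Mohammadi--Wang \cite{LMW}.

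This gives a sharp upper bound for each $L$-function on the critical line, and a matching lower bound slightly to its right. By subharmonicity, \eqref{main} then holds for each $j$ outside a small set, and hence for all $j$ at once. No moment of a product of $L$-functions is needed.

\section{Background}
Until Section \ref{s-grh}, $\pi$ is one of the $\pi_j$ of Theorem \ref{t1}, of degree $d\le2$. Write
\[
L(s,\pi)=\sum_n\frac{\lambda(n)}{n^s}=\prod_p\prod_{i\le d}\Big(1-\frac{\alpha_i(p)}{p^s}\Big)^{-1},\qquad \frac1{L(s,\pi)}=\sum_n\frac{\mu_\pi(n)}{n^s}.
\]
We have $|\alpha_i(p)|\le p^{7/64}$ by \cite{KS}. Rankin--Selberg theory for the adjoint lift \cite{GJ} gives the first of the following bounds, and the second follows by Cauchy--Schwarz:
\begin{equation}\label{fourth}
\sum_{n\le x}\frac{|\lambda(n)|^4}{n}\ll(\log x)^{O(1)},\qquad
\sum_{n\le x,\ k\mid n}\frac{|\lambda(n)|^2}{n}\ll k^{-1/2}(\log x)^{O(1)}.
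\end{equation}
We use Selberg orthogonality in the weighted form of Liu--Ye \cite{LY} (see \cite[\S2]{HL}). Higher prime powers contribute $O(1)$ to their sum, so
\begin{equation}\label{orth}
\sum_{p\le x}\frac{\lambda_i(p)\ol{\lambda_j(p)}(\log p)^2}{p}=\tfrac12\mathbf 1_{i=j}(\log x)^2+O(\log x).
\end{equation}
If $\chi$ is non-principal modulo a large prime $q$, then $L(s)=L(s,\pi\otimes\chi)$ is entire and has coefficients $\lambda(n)\chi(n)$. Moreover
\begin{equation}\label{fe}
L(s)=\mathcal X(s)\ol{L(1-\bar s)},\qquad \mathcal X(s)\ll_B\big(q(1+|s|)\big)^{d(1/2-\Re s)},
\end{equation}
where $\mathcal X$ is holomorphic, and the bound holds, for $-B\le\Re s\le1/2$.

We need two deeper results. The first is a special case of \cite[Theorem 1]{Ha}.

\begin{ethm}[Harcos]
Let $\pi$ be a cusp form, let $h,k\ge1$ be coprime and let $l\ne0$. If $f$ is smooth, supported in $[Z/4,4Z]^2$ and satisfies $f^{(a,b)}\ll_{a,b}(C/Z)^{a+b}$ with $C,Z\ge1$, then
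\[
\sum_{kn_1-hn_2=l}\lambda(n_1)\ol{\lambda(n_2)}f(kn_1,hn_2)\ll_\epsilon C^{11/10}Z^{9/10+\epsilon}.
\]
\end{ethm}

The second is \cite[Theorem 1.1]{LMW}, which we use only for base points in a compact set. Put
\[
\n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \ba(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
\]

\begin{ethm}[Lindenstrauss--Mohammadi--Wang]
Let $\Gamma\le\SL_2(\mathbb Z)$ be a congruence subgroup. Let $\SL_2(\mathbb R)$ act diagonally on $\mathcal Y=(\Gamma\backslash\SL_2(\mathbb R))^2$, and let $\Omega\subset\mathcal Y$ be compact. There are $A_0,\kappa_0>0$ and a Sobolev norm $\mathcal S$ such that for $x\in\Omega$, $P$ large and $T\ge P^{A_0}$, either
\[
\int_0^1\varphi\big(x\,\n(u)\ba(1/T)\big)\,du-\int_{\mathcal Y}\varphi\ll\mathcal S(\varphi)P^{-\kappa_0}\qquad\text{for all }\varphi\in C_c^\infty(\mathcal Y),
\]
or $x$ is within $(P\log T)^{A_0}/T$ of a periodic orbit of volume at most $P$.
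\end{ethm}

By smooth truncation, the first alternative extends to functions all of whose derivatives decay rapidly in the cusps.

\section{Set-up and proofs of Theorems \ref{t1} and \ref{t2}(i)}\label{s-setup}
Put $\ell=\log Q$, $\B=\B(Q)$ and $\delta=\ell^{-1/4}$. Implied constants may depend on $K$ and the $\pi_j$. Fix a smooth $\Phi\ge0$ of integral one supported in $[5/4,7/4]$. Let $\langle\,\cdot\,\rangle$ be the average over $(q,\chi,t)$, where $q$ is uniform among the primes in $(Q,2Q]$, $\chi$ is uniform modulo $q$, and $t$ has density $\Phi(t/T)/T$. For Theorem \ref{t2} we use instead the \emph{central family}, in which $d=1$, $t=0$ and $T=1$.

Inside $\langle\,\cdot\,\rangle$ we write $X(n)=\chi(n)n^{-it}$. Inside $\E$, the letter $X$ denotes the random completely multiplicative function whose values $X(p)$ are independent and uniform on the unit circle. Our main estimate says that second moments agree with this model, even for twists of very large height.

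\begin{prop}\label{p-twist}
There is $\kappa\in(0,1/10]$ with the following property. Let $U_1,U_2$ be smooth, supported in $[1/2,(QT)^{d/2}Q^\kappa]$, with $y^aU_i^{(a)}(y)\ll_a\ell^a$. Put $D_i=\sum_n\lambda(n)X(n)U_i(n)n^{-1/2}$. If $h,k\le\exp(\ell^3)$ are positive integers with no prime factor exceeding $Q$, then
\[
\big\langle D_1\ol{D_2}\,X(k)\ol{X(h)}\big\rangle=\E\big[D_1\ol{D_2}\,X(k)\ol{X(h)}\big]+O(Q^{-\kappa}).
\]
For the central family one can take $\kappa=1/10$.
\end{prop}

Fix a $\kappa$ that works for every $\pi_j$, and assume that $|v|\le\sqrt\kappa/10$. Our resonator is a signed version of the one in \cite{BS}. Put
\[
J=(\log\ell)^{1/4},\quad \varpi(p)=\log(p/\ell),\quad \cP=\{p:J<\varpi(p)\le J^2\},\quad \mathcal L=\frac{\B\log\ell}{\log J}.
\]
Let $r$ be multiplicative, supported on squarefree products of primes in $\cP$, with
\[
r(p)=\frac{\mathcal L}{\sqrt p\,\varpi(p)}\sum_{j=1}^mv_j\lambda_j(p)\qquad(p\in\cP).
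\]
Let $\M$ be the set of those products $n$ with $\sum_{p\mid n}\varpi(p)\le\kappa\ell/10$. With $\mathcal Z=\prod_p(1+|r(p)|^2)$, define
\[
R=\mathcal Z^{-1/2}\sum_{n\in\M}r(n)X(n),\qquad R_\infty=\mathcal Z^{-1/2}\prod_{p\in\cP}\big(1+r(p)X(p)\big).
\]
Weighting $\E$ by $|R_\infty|^2$ gives a probability measure, which we call the \emph{tilted measure}. Under it the $X(p)$ are independent, with means $m_p=\ol{r(p)}/(1+|r(p)|^2)$.

\begin{prop}\label{p-res}
For large $Q$ we have $|\M|\le Q^{\kappa/4}$, $\max\M\le\exp(\ell^2)$ and $\E|R-R_\infty|^2\le\exp(-\ell^{0.9})$. Moreover
\begin{equation}\label{mean}
\sum_{p\in\cP}\frac{\lambda_j(p)m_p}{\sqrt p}=(v_j+o(1))\B\qquad(1\le j\le m).
\end{equation}
\end{prop}

Let $\nu$ be the measure obtained by weighting $\langle\,\cdot\,\rangle$ by $|R|^2$ and discarding the principal characters. Write $\sL_j(z)=L(\tfrac12+it+z,\pi_j\otimes\chi)$, and let $\mathcal D$ be the half-disc $|z|\le2\delta$, $\Re z\ge0$.

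\begin{prop}\label{p-bounds}
For each $j$, uniformly for $z\in\mathcal D$,
\begin{equation}\label{upper}
\int|\sL_j(z)|^2\,d\nu\le\exp\big((2v_j+o(1))\B\big).
\end{equation}
Outside a set of $\nu$-measure $o(1)$ we have $\log|\sL_j(\delta)|\ge(v_j-o(1))\B$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}(i)]
Let $\omega$ be harmonic measure on $\partial\mathcal D$ seen from $\delta$, and put $u_j=\log|\sL_j|-v_j\B$. By Proposition \ref{p-bounds} and Markov's inequality, outside a set of $\nu$-measure $o(1)$ we have, for every $j$,
\[
\int e^{2u_j}\,d\omega\le e^{o(\B)}\qquad\text{and}\qquad u_j(\delta)\ge-o(\B).
\]
Call such a triple $(q,\chi,t)$ good. The first bound and Jensen's inequality give $\int u_j^+\,d\omega=o(\B)$. Since $u_j$ is subharmonic, the second gives $\int u_j\,d\omega\ge-o(\B)$. Hence
\[
\int\sum_{j=1}^m|u_j|\,d\omega=o(\B).
\]
The harmonic measure of the straight side of $\mathcal D$ is a positive absolute constant. So $\sum_j|u_j(iy)|=o(\B)$ for some $|y|\le2\delta$, and \eqref{main} holds at height $t+y$.

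It remains to count the primes. For all but $O(|\M|^2\ell^2)$ primes $q$, the elements of $\M$ are distinct modulo $q$. For such $q$ the mean of $|R|^2$ over $\chi$ is $\E|R|^2=1+o(1)$. The principal character contributes $o(1)$ to this, as $|R|^2\le|\M|$. The triples that are not good have measure $o(1)$, so almost every $q$ belongs to a good triple.
\end{proof}

\section{The resonator: Proof of Proposition \ref{p-res}}
Rankin's trick gives
\[
|\M|\le e^{\kappa\ell/5}\prod_{p\in\cP}\big(1+e^{-2\varpi(p)}\big)\le\exp\Big(\frac{\kappa\ell}5+\sum_{p>\ell}\frac{\ell^2}{p^2}\Big)=Q^{\kappa/5+o(1)}.
\]
An element of $\M$ has at most $\ell$ prime factors, each at most $\ell^2$. This bounds $\max\M$.

For $p\in\cP$ we have $\log p\sim\log\ell$, so partial summation from \eqref{orth} gives
\begin{equation}\label{orth2}
\sum_{p\in\cP}\frac{\lambda_i(p)\ol{\lambda_j(p)}}{p\,\varpi(p)}=(\mathbf 1_{i=j}+o(1))\frac{\log J}{\log\ell}.
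\end{equation}
It follows that $\sum_p|r(p)|^2\varpi(p)=(4|v|^2+o(1))\ell$. Take $\alpha=J^{-2}$, so that $e^{\alpha\varpi(p)}-1\le2\alpha\varpi(p)$ on $\cP$. A second use of Rankin's trick gives
\[
\E|R-R_\infty|^2\le\exp\Big(-\frac{\alpha\kappa\ell}{10}+2\alpha\sum_p|r(p)|^2\varpi(p)\Big)\le\exp\Big(-\frac{\alpha\kappa\ell}{100}\Big)\le\exp(-\ell^{0.9}).
\]
Finally, \eqref{orth2} gives \eqref{mean} with $\ol{r(p)}$ in place of $m_p$. By \eqref{fourth}, the difference between the two sums is
\[
\ll\mathcal L^3\sum_{i}\sum_{p\in\cP}\frac{|\lambda_i(p)|^4}{p^2}\ll\frac{\mathcal L^3(\log\ell)^{O(1)}}{\ell e^J}=o(\B).
\]

\section{Twisted second moments: Proof of Proposition \ref{p-twist}}
\subsection{Pairs of horocycles}
Let $\pi$ be a cusp form. Fix a smooth real function $W$ supported in $[1/4,4]$ and equal to $1$ on $[1/2,3]$. The Kirillov model of $\pi_\infty$ contains $C_c^\infty(\mathbb R^\times)$. Hence there is a smooth cusp form $F$ on a congruence quotient $\Gamma\backslash\SL_2(\mathbb R)$ with
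\begin{equation}\label{kir}
F(\n(x)\ba(y))=\sum_{n\ge1}\frac{\lambda(n)}{\sqrt n}W(ny)e(nx).
\end{equation}
It is bounded and has mean zero, and all its derivatives decay rapidly.

\begin{lem}\label{l-horo}
There are $A\ge1$ and $\kappa_1\in(0,1]$ with the following property. Let $P$ be large and $P^A\le T\le e^P$. Let $g_1,g_2\in\SL_2(\mathbb R)$, and suppose that neither lattice $\mathbb Z^2g_i$ has a non-zero vector shorter than $1/P$. Then either
\begin{equation}\label{alt1}
\int_0^xF\big(g_1\n(u)\ba(1/T)\big)\ol{F\big(g_2\n(u)\ba(1/T)\big)}\,du\ll P^{-\kappa_1}\qquad(0\le x\le1),
\end{equation}
or there is an integer matrix $\gamma$ with
\begin{equation}\label{alt2}
1\le\det\gamma\le P^A,\qquad (\det\gamma)^{-1/2}g_1^{-1}\gamma g_2=1+O(P^A/T).
\end{equation}
\end{lem}

\begin{proof}
We first move the base point into a compact set, using a height function as in \cite{EMM}. Let $\mathfrak h(g)$ be the maximum of $|w|^{-1/2}$ over non-zero $w\in\mathbb Z^2g$. We claim that for a fixed large integer $B$,
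\begin{equation}\label{contract}
\frac1B\sum_{0\le b<B}\mathfrak h\big(g\,\n(b/B)\ba(1/B)\big)\le\tfrac12\mathfrak h(g)+O_B(1).
\end{equation}
Let $w=(w_1,w_2)$ be a shortest vector. The claim is trivial if $|w|\ge B^{-1/2}$. Otherwise the vectors not proportional to $w$ have length at least $B^{1/2}$, and their images have length $\gg1$. The image of $w$ is $(B^{-1/2}w_1,\,B^{1/2}(w_1b/B+w_2))$. The average over $b$ of its length to the power $-1/2$ is $O(B^{-1/4}|w|^{-1/2})$. This proves \eqref{contract}.

We may assume $x\ge1/P$. For $I=[u,u+y]$ put $g_{i,I}=g_i\n(u)\ba(y)$ and $\mathfrak h(I)=\mathfrak h(g_{1,I})+\mathfrak h(g_{2,I})$. Start from $[0,x]$, which has height $O(P)$. Cut each interval into $B$ equal parts as long as its height exceeds a large constant $C_0$. By \eqref{contract}, a cut multiplies the average height by at most $2/3$. After $\lceil5\log P\rceil$ rounds, the intervals of height above $C_0$ have total length $O(1/P)$, and we bound their contribution trivially.

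Every other interval $I$ has length $y\ge P^{-O(1)}$, and $(\Gamma g_{1,I},\Gamma g_{2,I})$ lies in a fixed compact set. Apply the theorem of Lindenstrauss--Mohammadi--Wang at this point, with $\varphi=F\otimes\ol F$ and with $yT$ in place of $T$. If its first alternative holds for every $I$, we obtain \eqref{alt1}.

Otherwise, for some $I$, there are $g_i'=g_{i,I}(1+O(P^{O(1)}/T))$ such that the orbit of $(\Gamma g_1',\Gamma g_2')$ is periodic of volume at most $P$. Then $g_1'(g_2')^{-1}$ commensurates $\Gamma$, so it equals $\gamma/\sqrt{\det\gamma}$ for a primitive integer matrix $\gamma$. The volume of the orbit is
\[
\gg[\SL_2(\mathbb Z):\SL_2(\mathbb Z)\cap\gamma\,\SL_2(\mathbb Z)\gamma^{-1}]\ge\det\gamma.
\]
Conjugating by $\n(u)\ba(y)$ costs a factor $P^{O(1)}$, and \eqref{alt2} follows.
\end{proof}

\subsection{Reduction to the critical range}
In the central family all $n$ in the support of $U_i$ are less than $Q$. The terms with $kn_1=hn_2$ give the main term. A non-zero $kn_1-hn_2$ has $O(\ell^3)$ prime factors, so it is divisible by a proportion at most $Q^{-1+o(1)}$ of the primes $q$. The other terms therefore contribute $O(Q^{-1/2+\kappa+o(1)})$, as required.

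Now let $T=Q^K$. With $A,\kappa_1$ from Lemma \ref{l-horo} (or $A=\kappa_1=1$ if $d=1$), put
\[
A_1=3A+5,\qquad \eta=\frac{\min(1,K)}{100A_1},\qquad P=Q^\eta,\qquad\kappa=\frac{\eta\kappa_1}{10}.
\]
We may assume that $(h,k)=1$ and, by symmetry, that $\vartheta=h/k\ge1$. Write $\widehat\Phi(\tau)=\int\Phi(t)e^{-i\tau t}dt$. For fixed $q$, the average over $\chi$ and $t$ is
\begin{equation}\label{sum}
\sum_{kn_1\equiv hn_2\ (q)}\frac{\lambda(n_1)\ol{\lambda(n_2)}}{\sqrt{n_1n_2}}U_1(n_1)\ol{U_2(n_2)}\,\widehat\Phi\Big(T\log\frac{n_1}{\vartheta n_2}\Big),
\end{equation}
less the terms in which $q$ divides both $n_1$ and $n_2$. By Schur's test and \eqref{fourth}, those terms contribute $O(Q^{-1/2+\kappa+o(1)})$. The diagonal $kn_1=hn_2$ of \eqref{sum} is exactly the required main term.

Insert a smooth partition of unity $\phi(n_1/N_1)$ with $\phi$ supported in $[1,2]$, and put $N_2=N_1/\vartheta$. It suffices to show that the off-diagonal part of each piece is $O(Q^{-2\kappa+o(1)})$ on average over $q$. Counting prime divisors as above and using Schur's test, we see that it is
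\[
\ll Q^{-1+o(1)}(1+N_1/T)^{1/2}(1+N_2/T)^{1/2}.
\]
Since $N_1\le TQ^{1+\kappa}$, this is enough if $N_2\le TQ^{1-5\kappa}$, and in particular if $d=1$. So we may assume that $\pi$ is a cusp form and that
\[
Q^{1-5\kappa}\le D:=N_1/T\le Q^{1+\kappa},\qquad 1\le\vartheta\le Q^{6\kappa}\le P.
\]

Put $y=n_1/N_1$ and $w=(n_1-\vartheta n_2)/D$. With negligible error we cut off smoothly at $|w|\le\sqrt T$. The weight in \eqref{sum} is then a function $g(y,w)$, namely this cutoff times
\[
\phi(y)U_1(N_1y)\ol{U_2\big(N_2(y-w/T)\big)}\ \widehat\Phi\Big(-T\log\Big(1-\frac w{Ty}\Big)\Big).
\]
For every fixed $B$ it satisfies $\partial_y^a\partial_w^bg\ll\ell^{a+b}(1+|w|)^{-B}$. Its Fourier transform $\hat g(\xi,x)$ and the derivative $\partial_x\hat g$ are therefore $\ll(1+(|\xi|+|x|)/\ell)^{-B}$.

\subsection{Twists of small height}
Suppose that $h\le P^{A_1}$, so that $h\le Q^{1/100}$. The off-diagonal terms have $kn_1-hn_2=l\ne0$ with $q\mid l$, and they are negligible unless $|l|\le kDQ^\kappa$. There are $O(hQ^{2\kappa})$ such $l$. For each of them $w=l/(kD)$ is constant, and Harcos's theorem with $Z=kN_1$ and $C=\ell$ gives a contribution $O(hN_1^{-1/11})$. The total is $O(h^2Q^{2\kappa}N_1^{-1/11})=O(Q^{-2\kappa})$.

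\subsection{Twists of large height}
Suppose that $h>P^{A_1}$. On the diagonal $h\mid n_1$, so by \eqref{fourth} the diagonal is $O(h^{-1/4}Q^{o(1)})$. It therefore suffices to bound the whole piece.

Let $\rho\equiv hk^{-1}\pmod q$. Detect the congruence with additive characters, and apply Fourier inversion to $g$. On the support of $g$ we have $W(n_1/N_1)W(n_2/N_2)=1$. By \eqref{kir}, the piece equals
\begin{equation}\label{horo}
\frac1q\sum_{a\bmod q}\iint\hat g(\xi,x)\,F\big(b_1\n(\xi/T+x)\ba(1/T)\big)\ol{F\big(b_2\n(x)\ba(1/T)\big)}\,dx\,d\xi,
\end{equation}
where $b_1=\n(a/q)\ba(1/D)$ and $b_2=\n(a\rho/q)\ba(\vartheta/D)$. Each integral is $O(\ell^2)$, since $F$ is bounded. With negligible error we restrict to $|\xi|,|x|\le P^{1/2}$. We now discard a few $q$ and $a$, so that only the first alternative of Lemma \ref{l-horo} can occur.

Let $\Lambda=\{(u_1,u_2)\in\mathbb Z^2:u_1\equiv\rho u_2\pmod q\}$. If $\Lambda$ has a non-zero vector of length at most $P^{A_1}$, then $q\mid ku_1-hu_2$. This integer is not zero, because $h>P^{A_1}$. There are thus $O(P^{2A_1}\ell^3)$ such primes $q$, and we discard them.

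Next, discard $a=0$. The lattices $\mathbb Z^2b_1$ and $\mathbb Z^2b_2$ consist respectively of the vectors
\[
\Big(\frac{c_1}{\sqrt D},\frac{e_1\sqrt D}{q}\Big),\quad e_1\equiv ac_1\ (q),\qquad\text{and}\qquad
\Big(\frac{c_2\sqrt\vartheta}{\sqrt D},\frac{e_2\sqrt D}{q\sqrt\vartheta}\Big),\quad e_2\equiv a\rho c_2\ (q).
\]
A non-zero vector of length $O(P^A)$ in either lattice has $|c_i|,|e_i|<q$. Hence $c_ie_i\ne0$, and the pair $(c_i,e_i)$ determines $a$. In particular, there are $O(qP^{-2/3})$ values of $a$ for which one of the lattices has a non-zero vector shorter than $P^{-1/3}$. We discard these too.

For the other $a$, and each integer $x_0\ll P^{1/2}$, Lemma \ref{l-horo} applies to $g_1=b_1\n(\xi/T+x_0)$ and $g_2=b_2\n(x_0)$. Suppose that \eqref{alt2} holds for some $\xi$ and $x_0$. Then
\[
b_1^{-1}\gamma b_2=\sqrt{\det\gamma}\,\big(1+O(P^{A+2}/T)\big).
\]
Take a non-zero vector of $\mathbb Z^2b_1$ of length at most $2$. Multiplying it on the right by $b_1^{-1}\gamma b_2$ gives a non-zero vector of $\mathbb Z^2b_2$ of length $O(P^A)$. The determinant of the two vectors is $O(P^{2A+2}/T)$. In the notation above, put $u_1=c_1e_2$ and $u_2=c_2e_1$. Then
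\[
(u_1,u_2)\in\Lambda,\qquad u_1u_2\ne0,\qquad u_1,u_2\ll qP^{A+1},\qquad u_1-\vartheta u_2\ll qP^{2A+3}/T.
\]
The lattice $\Lambda$ has covolume $q$ and minimum greater than $P^{A_1}$. The number of such points is therefore
\[
\ll\frac{qP^{3A+4}}T+\frac{qP^{A+1}}{P^{A_1}}+1\ll\frac qP.
\]
Since $c_1\mid u_1$ and $e_1\mid u_2$, each point arises from at most $Q^{o(1)}$ values of $a$. We discard these $a$ as well.

Everything discarded contributes $O(P^{-2/3}Q^{o(1)})$ to the average of \eqref{horo} over $q$. For the remaining $q$ and $a$, the bound \eqref{alt1} holds for all $\xi$ and $x_0$. Integrating by parts on each interval $[x_0,x_0+1]$ bounds the integral in \eqref{horo} by $O(\ell^2P^{-\kappa_1})$. Both bounds are $O(Q^{-2\kappa})$, which completes the proof.

\section{Upper and lower bounds: Proof of Proposition \ref{p-bounds}}
We drop the index $j$, so $v$ now stands for $v_j$. Put $H=\ell^{2/5}$, $N=(QT)^{d/2}Q^{\kappa/2}$, $Y=Q^{\kappa/10}$ and
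\[
V(y)=\frac1{2\pi i}\int_{(1)}y^{-u}e^{H^2u^2}\frac{du}u.
\]
This is the probability that a centred Gaussian of variance $2H^2$ exceeds $\log y$. Thus $V(y)+V(1/y)=1$, $y^aV^{(a)}(y)\ll_a1$, and $V(y)\le y^{-B}e^{H^2B^2}$ for all $B\ge0$. Define
\[
S(z)=\sum_n\frac{\lambda(n)X(n)}{n^{1/2+z}}V\Big(\frac nN\Big),\qquad M=\sum_{n\le Y}\frac{\mu_\pi(n)X(n)}{n^{1/2+\delta}}.
\]

\subsection{Mean values of the Dirichlet series}
\begin{lem}\label{l-model}
For $0\le\Re z\le1$ and $|z|\le2\ell$ we have
\begin{align}
\int|S(z)|^2\,d\nu&\le\exp\big(2v\B+o(\B)+O(|z|\ell^{0.51})\big),\label{m1}\\
\int|M|^2\,d\nu&\le\exp\big(-2v\B+o(\B)\big),\label{m2}\\
\int|S(\delta)M-1|^2\,d\nu&=o(1).\label{m3}
\end{align}
\end{lem}

\begin{proof}
With negligible error we can cut off $S(z)$ smoothly at $NQ^{\kappa/2}$. Expand $R$ and $M$, and apply Proposition \ref{p-twist} with $D_i\in\{S(z),1\}$. The absolute values of the coefficients sum to $O(|\M|Y^2)$, so the total error is $O(Q^{-\kappa/2})$. It therefore suffices to prove the three bounds with $\|f\|^2:=\E|fR|^2$ in place of $\int|f|^2d\nu$.

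Let $\|f\|_*$ be the supremum, over the values of $(X(p))_{p\in\cP}$, of the $L^2$ norm of $f$ in the remaining variables. By Proposition \ref{p-res},
\begin{equation}\label{norms}
\|f\|\le\|f\|_*,\qquad \|f\|\le\big(\E|fR_\infty|^2\big)^{1/2}+\exp(-\ell^{0.9}/2)\|f\|_*.
\end{equation}
Put $\Pi(z)=\prod_{p\in\cP}\prod_i(1-\alpha_i(p)X(p)p^{-1/2-z})^{-1}$. The primes in $\cP$ have size $\ell^{1+o(1)}$, so $\sum_{p\in\cP}|\lambda(p)|p^{-1/2}\log p\ll\ell^{0.51}$. Hence, for $\Re z\ge0$ and all $X$,
\[
\log|\Pi(z)|\ll\ell^{0.51},\qquad\log|\Pi(z)|=\Re\sum_{p\in\cP}\frac{\lambda(p)X(p)}{\sqrt p}+O\big(\ell^{1/4}+|z|\ell^{0.51}\big).
\]
Under the tilted measure, the logarithm of the mean of $\exp(\pm2\Re\,\lambda(p)X(p)/\sqrt p)$ is $\pm2\Re\,\lambda(p)m_p/\sqrt p+O(|\lambda(p)|^2/p)$. Independence, \eqref{mean} and \eqref{norms} now give
\begin{equation}\label{euler}
\|\Pi(z)^{\pm1}\|\le\exp\big(\pm v\B+o(\B)+O(|z|\ell^{0.51})\big).
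\end{equation}

Let $\tau=|\lambda|*|\mu_\pi|$. By \eqref{fourth} and the Euler product, $\sum\tau(n)^2n^{-1-\sigma}\ll\ell^{O(1)}$ for $\sigma\ge1/\ell$. Let $L^\flat(z)$ be the sum of $\lambda(n)X(n)n^{-1/2-z}$ over the $n$ with no prime factor in $\cP$. For $\Re z\ge1/\ell$ it has $L^2$ norm $\ll\ell^{O(1)}$, and it is independent of $\Pi$ and $R$. In $L^2$ we have
\[
S(z)=\frac1{2\pi i}\int_{(1/\ell)}\Pi(z+u)L^\flat(z+u)N^ue^{H^2u^2}\frac{du}u.
\]
Minkowski's inequality and \eqref{euler} yield \eqref{m1}, because for fixed $C$
\begin{equation}\label{gauss}
\int_{\mathbb R}\exp\big(C|y|\ell^{0.51}-H^2y^2\big)\,dy\le\exp\big(O(\ell^{0.22})\big).
\end{equation}

Next, suppose that $|c(n)|\le\tau(n)$. Write $n=n_1n_2$, where $n_1$ is the part of $n$ composed of primes in $\cP$. Use the triangle inequality in $n_1$ and orthogonality in $n_2$. This gives
\begin{equation}\label{tail}
\Big\|\sum_{n>Y}\frac{c(n)X(n)}{n^{1/2+\delta}}\Big\|_*\le Y^{-\delta/2}\sum_{n_1}\frac{\tau(n_1)}{\sqrt{n_1}}\Big(\sum_{n_2}\frac{\tau(n_2)^2}{n_2^{1+\delta}}\Big)^{1/2}\le\exp(-\ell^{0.7}).
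\end{equation}
So we may complete the sum defining $M$. The complete sum is $\Pi(\delta)^{-1}$ times an independent factor of norm $\ll\ell^{O(1)}$, and \eqref{m2} follows from \eqref{euler}. Finally, the coefficients of $S(\delta)M-1$ with $n\le Y$ are $O(Q^{-10})$, since $V(n/N)=1+O(Q^{-20})$ in that range. Thus \eqref{tail} also gives \eqref{m3}.
\end{proof}

\subsection{Passing to the $L$-function}
We use Ramachandra's reflection method \cite{Ra}. Let $\chi$ be non-principal and $z\in\mathcal D$. Write $S(z)$ as a Mellin integral, move the contour to $\Re u=-B$ and apply \eqref{fe}. This gives
\[
S(z)-\sL(z)=\frac1{2\pi i}\int_{(-B)}\mathcal X(\tfrac12+it+z+u)\,\ol{\sL(-\bar z-\bar u)}\,N^ue^{H^2u^2}\frac{du}u.
\]
Replacing $\sL$ by $S$ in the integrand causes an error $\ll e^{2H^2B^2}(QT)^{dB}N^{2-2B}$. This is $O(Q^{-10})$ for large fixed $B$. Now move the contour back to $\Re u=-\Re z-1/\ell$, crossing no pole. The range $|\Im u|>\ell$ is negligible, and $\mathcal X\ll1$ on the rest. Hence
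\[
\sL(z)-S(z)\ll\ell N^{-\Re z/2}\int_{-\ell}^{\ell}\big|S(1/\ell+i\Im z+iy)\big|e^{-H^2y^2}dy+Q^{-10}.
\]
By \eqref{m1}, \eqref{gauss} and the fact that $\delta\ell^{0.51}=o(\B)$, we obtain
\begin{equation}\label{dual}
\int|\sL(z)-S(z)|^2\,d\nu\le N^{-\Re z}\exp\big(2v\B+o(\B)\big).
\end{equation}
Together with \eqref{m1}, this proves \eqref{upper}.

Since $N^{-\delta}\le\exp(-\ell^{3/4}/2)$, Markov's inequality applied to \eqref{m2}, \eqref{m3} and \eqref{dual} shows that, outside a set of $\nu$-measure $o(1)$,
\[
|M|\le e^{-v\B+o(\B)},\qquad|S(\delta)M-1|\le\tfrac14,\qquad|(\sL(\delta)-S(\delta))M|\le\tfrac14.
\]
There $|\sL(\delta)|\ge1/(2|M|)\ge e^{v\B-o(\B)}$, as required.

\section{Simultaneous central values: Proof of Theorem \ref{t2}(ii)}
Work in the central family with $m=2$, $\kappa=1/10$ and $v_1=v_2=1/50$. Write $L_j=L(1/2,\psi_j\chi)$. Let $\nu_q$ be the uniform measure on characters modulo $q$, weighted by $|R|^2$, with the principal character removed. By \eqref{upper} and Markov's inequality, for almost all $q$ we have $\int|L_j|\,d\nu_q\le e^{(1/50+o(1))\B}$. We shall show that, for almost all $q$,
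\begin{equation}\label{prod}
\int|L_1L_2|\,d\nu_q\ge e^{(1/25-o(1))\B}.
\end{equation}
Then $|L_1L_2|>\Delta(|L_1|+|L_2|)$ for some $\chi$, with $\Delta=e^{(1/50-o(1))\B}$. This forces $|L_1|,|L_2|>\Delta$, which is the device of \cite{HL}.

Let $q_j$ be the conductor of $\psi_j$. The approximate functional equation \cite[Theorem 5.3]{IK} gives $L_1\ol{L_2}=\Sigma+\varepsilon X(q_1)\ol{X(q_2)}\,\ol\Sigma$, where $|\varepsilon|=1$ and
\[
\Sigma=\sum_{n_1,n_2}\frac{\psi_1(n_1)X(n_1)\ol{\psi_2(n_2)X(n_2)}}{\sqrt{n_1n_2}}\cdot\frac1{2\pi i}\int_{(1)}G(u)\Big(\frac q{n_1n_2}\Big)^u\frac{du}u.
\]
Here $G$ is holomorphic in $\Re u>-1/2$, decays rapidly in vertical strips, and has $G(0)=1$. By the factorisation of Gauss sums, $\varepsilon$ and $G$ depend only on $q$ and $\chi(-1)$.

To prevent the two terms from cancelling, fix a prime $p_0\nmid q_1q_2$ with $\psi_1(p_0)\ne\psi_2(p_0)$, and put $\Xi=X(p_0)-\ol{\psi_1(p_0)}p_0^{-1/2}$. As $|\Xi|\le2$, it suffices to bound $|\int L_1\ol{L_2}\,\Xi\,d\nu_q|$ from below.

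Truncate $\Sigma$ at $n_1n_2\le Q^{1+\kappa}$, restore the principal character, and separate the two parities. Orthogonality leads to congruences $kn_1\equiv\pm hn_2\pmod q$ with $h,k\le\exp(\ell^3)$. The principal character and the terms with $kn_1\ne\pm hn_2$ contribute $O(|\M|Q^{-1/2+\kappa})$ in absolute value, on average over $q$. So for almost all $q$, and each parity, we may replace the average over $\chi$ by $\E$ with an error $O(Q^{-\kappa})$.

Let $\Pi_j$ be the product $\Pi$ attached to $\psi_j$, and let $L^{\cP}$ denote an $L$-function with its Euler factors at $\cP$ removed. Then $\E[\Sigma\,\Xi|R|^2]$ equals
\[
\frac1{2\pi i}\int_{(1)}\frac{\ol{\psi_2(p_0)}p_0^{-u}-\ol{\psi_1(p_0)}}{\sqrt{p_0}}\,L^{\cP}(1+2u,\psi_1\ol{\psi_2})\,\E\big[\Pi_1(u)\ol{\Pi_2(\bar u)}|R|^2\big]G(u)q^u\frac{du}u.
\]
Since $\psi_1\ol{\psi_2}$ is non-principal, we can move to $\Re u=-1/10$, crossing only the pole at $u=0$. On that line the products over $\cP$ are at most $\exp(\ell^{0.7})$, so the new integral is $O(Q^{-1/11})$. In the residue we may replace $R$ by $R_\infty$, by Proposition \ref{p-res}. The expectation then becomes
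\[
\prod_{p\in\cP}\Big(1+\frac{\psi_1(p)m_p+\ol{\psi_2(p)m_p}}{\sqrt p}+O\Big(\frac1p\Big)\Big).
\]
By \eqref{mean} and $L(1,\psi_1\ol{\psi_2})\ne0$, the residue has modulus $e^{(1/25+o(1))\B}$.

The term with $\ol\Sigma$ gives a similar integral, with an extra bounded holomorphic factor from the primes dividing $q_1q_2$. Its factor at $p_0$ is $\ol{\psi_1(p_0)}(p_0^{-u}-1)/\sqrt{p_0}$, which vanishes at $u=0$. This term is therefore $O(Q^{-1/11})$, and \eqref{prod} follows.

\section{Higher degree under GRH: Proof of Theorem \ref{t3}}\label{s-grh}
Take $t=0$, $\kappa=1/10$ and $x=Q^\kappa$. Under the Ramanujan conjecture \eqref{fourth} and \eqref{orth} hold in every degree, and hence so does Proposition \ref{p-res}. Again we drop the index $j$.

For weights $|w(p)|\le1$ put $D_w=\sum_{p\le x}\lambda(p)X(p)w(p)p^{-1/2}$. Under the tilted measure $D_w$ has variance $O(\log\ell)$, and \eqref{mean} controls its mean. Counting prime divisors shows that $\langle|D_w-v\B|^2|R|^2\rangle$ agrees with its model up to $O(x|\M|Q^{-1+o(1)})$. With \eqref{norms}, this gives
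\begin{equation}\label{primes}
\int|D_w-v\B|\,d\nu\le o(\B)+O\Big(\ell^{0.51}\max_{p\in\cP}|w(p)-1|\Big).
\end{equation}

Under GRH, Chandee's inequality \cite[Theorem 2.1]{Ch} gives, for real $y$,
\[
\log|\sL(iy)|\le\Re D_w+O\big(\log\ell+\log(2+|y|)\big),\qquad w(p)=p^{-iy-1/\log x}\,\frac{\log(x/p)}{\log x}.
\]
Also, $\log\sL(z)\ll\ell^{O(1)}$ for $\Re z\ge\delta/2$ and $|z|\le Q^2$, by Borel--Carath\'eodory. Since $x^{-\delta/2}\ell^{O(1)}=o(1)$, Perron's formula gives
\[
\log|\sL(\delta)|=\Re D_w+O(\log\ell),\qquad w(p)=p^{-\delta}.
\]
Let $u=\log|\sL|-v\B$, and let $d\omega=\delta\,dy/\pi(\delta^2+y^2)$ on the line $z=iy$. The $\omega$-mean of $\min(1,|y|\log\ell)$ is $O(\delta(\log\ell)^2)$. So \eqref{primes} shows that, outside a set of $\nu$-measure $o(1)$, we have $\int u^+d\omega=o(\B)$ and $u(\delta)=o(\B)$.

As $\sL$ has polynomial growth in $\Re z\ge0$, we have $u(\delta)\le\int u\,d\omega$. Hence $\int|u|\,d\omega=o(\B)$ for every $j$. The segment $|y|\le\delta$ has $\omega$-measure $1/2$, and the proof concludes as in Section \ref{s-setup}.

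\end{document}
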